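\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ye}{\mathbf{1}_E}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[A short proof of the cone property]{A short proof of the cone property for finite-perimeter sets in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Don, Le Donne, Moisala and Vittone showed that, in an arbitrary Carnot group, the whole reduced boundary of a set of locally finite perimeter is a countable union of sets with an open cone property. We give an elementary and self-contained proof of their theorem, which uses no blow-ups, no sets with constant normal and no free groups. It consists in averaging a one-sided estimate for right translations, whose error term is small by the very definition of the reduced boundary. The same argument recovers their intrinsic Lipschitz rectifiability theorem for groups with a non-abnormal horizontal line.
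\end{abstract}

\maketitle

\section{Introduction}

By a theorem of De Giorgi \cite{DG}, countably many $C^1$ hypersurfaces contain almost all of the reduced boundary of a Euclidean set of finite perimeter. Franchi, Serapioni and Serra Cassano obtained the intrinsic analogue in Carnot groups of step 2 \cite{FSSC01,FSSC03}, and wider classes of groups were treated in \cite{Marchi,LDM}. In a general Carnot group, Ambrosio, Kleiner and Le Donne \cite{AKLD} found a half-space among the blow-ups at almost every point. A recent preprint of Verzellesi \cite{Ver} establishes almost everywhere uniqueness of the blow-up, and with it the analogue of De Giorgi's theorem in all Carnot groups.

These last two results leave out a negligible set of points. The subject of this note is a theorem of Don, Le Donne, Moisala and Vittone \cite{DLMV}, which holds in every Carnot group and accounts for \emph{every} point of the reduced boundary $\mathcal FE$ (see Definition~\ref{def:reduced}). It is formulated in the following terms, where $\delta_r$ denotes the dilations of the group.

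\begin{defn}
A \emph{cone} in a Carnot group $\G$ is a non-empty subset $C$ with $\delta_rC=C$ for all $r>0$. A set $\Gamma\subseteq\G$ has the \emph{$C$-cone property} if $\Gamma\cap pC=\emptyset$ for all $p\in\Gamma$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.5 and Remark 4.7]{DLMV}}]\label{th:main}
Let $E$ be a set of locally finite perimeter in a Carnot group $\G$. Then
\[
\mathcal FE=\bigcup_{h\in\N}\Gamma_h,
\]
where each $\Gamma_h$ has the $C_h$-cone property for some open cone $C_h$. The cones $C_h$ can be taken from a finite family that does not depend on $E$.
\end{thm}

The only earlier proof that we know of is the original one, and it has three main ingredients. The first is the blow-up theorem of \cite{FSSC03}, by which tangent sets exist and have constant horizontal normal; this rests on the isoperimetric inequality, on density estimates and on compactness in $BV$. The second is the study of constant-normal sets by Bellettini and Le Donne \cite{BLD}, which shows that each tangent contains the semigroup $S_\nu$ generated by the horizontal half-space with normal $\nu$. The third is a continuity property of $\nu\mapsto S_\nu$, obtained by lifting to a free Carnot group.

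We replace all three by a direct estimate on $E$ itself. Let $p\in\mathcal FE$ have normal $\nu$, and write $X\ye$ for the derivative of $\ye$ along a horizontal vector $X$. Since $-X\ye=(\nu-X)\ye-\nu\ye$, we have the inequality between measures
\begin{equation}\label{eq:key}
-X\ye\le e_p\coloneqq|D\ye|-\nu\ye\qquad\text{whenever }|X-\nu|\le1.
\end{equation}
The definition of $\mathcal FE$ says exactly that $e_p$ is negligible compared with $|D\ye|$ on small balls around $p$. Hence, near $p$, very little of $E$ is carried out of $E$ by the flows of these vectors $X$. Compositions of a fixed number of such flows fill an open subset of $\G$. By Fubini's theorem, the complement of $E$ is then too thin near the points of a cone with vertex $p$ for them to satisfy the density estimate that holds at $p$. Since \eqref{eq:key} holds for a whole ball of vectors, the same flows serve for all nearby normals, and no continuity argument is needed.

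The density estimates follow from the same bound on translations, and we include their proof. Apart from basic measure theory and the basic structure of Carnot groups, the proof of Theorem~\ref{th:main} therefore uses only Sard's theorem. It also allows one to prescribe a point inside the cone, and this quickly gives the second theorem of \cite{DLMV}. Below, $\g=\g_1\oplus\dots\oplus\g_s$ is the stratified Lie algebra of $\G$.

\begin{defn}\label{def:graph}
Let $\mathbb L=\exp(\R X)$ with $X\in\g_1\setminus\{0\}$. A set $\Sigma\subseteq\G$ is an (entire) \emph{intrinsic Lipschitz graph} in the direction $\mathbb L$ if it meets every left coset of $\mathbb L$ and, for some $\beta>0$, it has the cone property with respect to
\[
C(\mathbb L,\beta)\coloneqq\bigcup_{\ell\in\mathbb L\setminus\{0\}}B(\ell,\beta\, d(0,\ell)).
\]
\end{defn}

\begin{thm}[{\cite[Theorem 1.6]{DLMV}}]\label{th:lip}
Suppose that some $X\in\g_1$ satisfies the non-abnormality condition
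\begin{equation}\label{eq:nonabn}
\g_1+\ad_X\g_1+\dots+\ad_X^{s-1}\g_1=\g.
\end{equation}
Then, for every $E\subseteq\G$ of locally finite perimeter, $\mathcal FE$ is contained in a countable union of intrinsic Lipschitz graphs. Every filiform group satisfies the assumption.
\end{thm}

Our contribution is the shorter route, and its individual steps have precedents. The idea of producing cones from monotonicity along horizontal flows comes from \cite{BLD,DLMV}. A quantitative comparison along horizontal paths, with a defect that measures the failure of monotonicity, also appears in \cite[Section 4.2]{Ver}. The final countable decomposition is of a standard kind, used in \cite{DLMV} and, for Euclidean jump sets, by Del Nin \cite{DN}. The sources of the three lemmas are indicated in Section~\ref{sec:transl}.

The note is organized as follows. We fix the notation in Section~\ref{sec:prel}. In Section~\ref{sec:transl} we prove the translation estimate and derive the density estimates from it. Theorem~\ref{th:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{th:lip} in Section~\ref{sec:lip}.

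\section{Preliminaries}\label{sec:prel}

The facts on Carnot groups recalled here can be found in \cite{FS,AKLD}. Throughout, $\G$ is a connected, simply connected Lie group with identity $0$, whose Lie algebra of left-invariant vector fields is stratified: $\g=\g_1\oplus\dots\oplus\g_s$, where $[\g_1,\g_i]=\g_{i+1}$ and $\g_s\neq\g_{s+1}=\{0\}$. The group law is polynomial in exponential coordinates, and every element of $\G$ is a finite product of elements of $\exp(\g_1)$. The dilations are the automorphisms with $\delta_r\exp(X)=\exp(rX)$ for $X\in\g_1$.

We fix a scalar product on $\g_1$ and a left-invariant distance $d$ that induces the topology of $\G$ and satisfies
\[
d(\delta_rx,\delta_ry)=r\,d(x,y),\qquad d(0,\exp X)\le|X|\quad\text{for }X\in\g_1.
\]
The Carnot--Carath\'eodory distance is such a distance, and so is a suitable multiple of any other homogeneous distance. Balls $B(p,r)$ are open, and $B_r\coloneqq B(0,r)$. The Haar measure $\mu$ is both left- and right-invariant, and $\mu(\delta_rA)=r^Q\mu(A)$, where $Q$ is the homogeneous dimension. We normalize it by $\mu(B_1)=1$.

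For $w\in L^1_{\rm loc}(\G)$ and $X\in\g_1$, we write $Xw$ for the distribution $\psi\mapsto-\int w\,X\psi\,d\mu$.

\begin{defn}\label{def:reduced}
A measurable set $E\subseteq\G$ has \emph{locally finite perimeter} if there is a $\g_1$-valued Radon measure $D\ye$ such that $X\ye=\langle D\ye,X\rangle$ for all $X\in\g_1$. Its \emph{reduced boundary} $\mathcal FE$ consists of the points $p$ in the support of $|D\ye|$ at which
\[
\nu_E(p)\coloneqq\lim_{r\to0}\frac{D\ye(B(p,r))}{|D\ye|(B(p,r))}
\]
exists and is a unit vector.
\end{defn}

Changing $E$ on a null set, we may assume that it is Borel. For $p\in\mathcal FE$ and $\nu=\nu_E(p)$, the measure $e_p$ in \eqref{eq:key} is nonnegative. Taking the scalar product of the above limit with $\nu$ gives
\begin{equation}\label{eq:excess}
e_p(B(p,r))=o\big(|D\ye|(B(p,r))\big)\qquad\text{as }r\to0.
\end{equation}

\begin{rmk}
We shall use the Leibniz rule for the functions $\varphi_r\coloneqq(r-d(p,\cdot))^+$ in the form
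\begin{equation}\label{eq:leibniz}
X(\varphi_r\ye)=\varphi_r\,X\ye+f_X\,\mu,\qquad\text{with }|f_X|\le|X|\,\mathbf 1_{E\cap B(p,r)}.
\end{equation}
If $\varphi_r$ is replaced by a $1$-Lipschitz function $\varphi\in C_c^\infty(B(p,r))$, this holds with $f_X=\ye X\varphi$, and the statement passes to uniform limits. Finally, $\varphi_r$ is a uniform limit of such functions: take $\varphi(x)=\int\eta(y)\varphi_{r'}(yx)\,d\mu(y)$, with $r'<r$ close to $r$ and $\eta$ a smooth probability density supported close enough to $0$.
\end{rmk}

\section{Translations in Carnot groups}\label{sec:transl}

In this section we study right translations by elements of the sets
\[
P_N(K)\coloneqq\{\exp(X_1)\cdots\exp(X_N):X_1,\dots,X_N\in K\},\qquad K\subseteq\g_1,\ N\ge1.
\]
Thus $P_N(K)=\Phi_N(K^N)$, where $\Phi_N\colon\g_1^N\to\G$ is the map $(X_1,\dots,X_N)\mapsto\exp(X_1)\cdots\exp(X_N)$. Note that $\delta_rP_N(K)=P_N(rK)$.

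The first lemma is a form of Krener's theorem on attainable sets (see \cite[Theorem 8.1]{AS}), which is immediate in our setting.

\begin{lemma}\label{l:interior}
There is $N_0\ge1$ such that $P_{N_0}(K)$ has non-empty interior whenever $K\subseteq\g_1$ does.
\end{lemma}

\begin{proof}
The images of the maps $\Phi_N$ cover $\G$, so the image of some $\Phi_{N_0}$ has positive measure. By Sard's theorem, $\Phi_{N_0}$ is a submersion at some point. In exponential coordinates, some minor of order $\dim\G$ of its Jacobian matrix is therefore a nonzero polynomial. This polynomial is nonzero somewhere in the open set $(\Int K)^{N_0}$, and near such a point $\Phi_{N_0}$ is an open map.
\end{proof}

The second lemma is a one-sided version of the usual $L^1$ estimate for the translates of a $BV$ function. We differentiate along the flow as in \cite[Section 2]{AKLD}.

\begin{lemma}\label{l:transl}
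Let $w\in L^1_{\rm loc}(\G)$, let $K\subseteq\{X\in\g_1:|X|\le2\}$, and let $\lambda$ be a nonnegative Radon measure such that $-Xw\le\lambda$ for all $X\in K$. Then, for all $p\in\G$, $R,r>0$, $N\ge1$ and $g\in\delta_rP_N(K)$,
\begin{equation}\label{eq:transl}
\int_{B(p,R)}\big(w(x)-w(xg)\big)^+\,d\mu(x)\le Nr\,\lambda\big(B(p,R+2Nr)\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $N=1$, so that $g=\exp(rX)$ with $X\in K$. Let $\psi\in C_c^\infty(B(p,R))$ with $0\le\psi\le1$, and put $\psi_t(y)\coloneqq\psi(y\exp(-tX))$. Then $\partial_t\psi_t=-X\psi_t$, and $\psi_t$ is supported in $B(p,R+2r)$ for $0\le t\le r$. By the right-invariance of $\mu$,
\[
\int\psi(x)\big(w(x)-w(xg)\big)\,d\mu(x)=\int w\,(\psi_0-\psi_r)\,d\mu=\int_0^r\!\!\int w\,X\psi_t\,d\mu\,dt\le r\,\lambda(B(p,R+2r)).
\]
Taking the supremum over $\psi$ gives \eqref{eq:transl}.

In general, write $g=g_N$, where $g_0=0$ and $g_j=g_{j-1}\exp(rX_j)$ with $X_j\in K$. Then
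\[
\big(w(x)-w(xg)\big)^+\le\sum_{j=1}^N\big(w(xg_{j-1})-w(xg_j)\big)^+.
\]
The map $x\mapsto xg_{j-1}$ preserves $\mu$ and sends $B(p,R)$ into $B(p,R+2(j-1)r)$. By the case $N=1$, the $j$-th term has integral at most $r\lambda(B(p,R+2jr))$ over $B(p,R)$, and we sum over $j$.
\end{proof}

The third lemma contains the classical density estimates; see \cite{FSSC03}. We follow De Giorgi's method of a differential inequality. In place of the isoperimetric inequality we average \eqref{eq:transl}, in the manner of Coulhon and Saloff-Coste \cite{CSC}.

\begin{lemma}\label{l:density}
There is $c>0$ with the following property. If $E$ has locally finite perimeter and $p\in\mathcal FE$, then for all sufficiently small $r>0$
\[
|D\ye|(B(p,r))\le2^{Q+1}r^{Q-1},\qquad\mu(B(p,r)\cap E)\ge cr^Q,\qquad\mu(B(p,r)\setminus E)\ge cr^Q.
\]
\end{lemma}

\begin{proof}
Put $\nu\coloneqq\nu_E(p)$, $v(r)\coloneqq\mu(B(p,r)\cap E)$ and $w_r\coloneqq\varphi_r\ye$, and note that $\varphi_r=\int_0^r\mathbf 1_{B(p,t)}\,dt$. By \eqref{eq:excess} there is $r_0>0$ such that $|D\ye|(B(p,t))\le2\,\nu\ye(B(p,t))$ for $t<r_0$. Let $r<r_0$. Since $w_r$ has compact support, the measure $\nu w_r$ has integral zero. Integrating in $t$ and using \eqref{eq:leibniz}, we get
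\begin{equation}\label{eq:tent}
0<\frac r2\,|D\ye|(B(p,r/2))\le\int\varphi_r\,d|D\ye|\le2\int\varphi_r\,d(\nu\ye)=-2\int f_\nu\,d\mu\le2v(r).
\end{equation}
As $v(r)\le r^Q$, this proves the first estimate. It also shows that $v(r)>0$.

Let $K$ be the closed unit ball of $\g_1$. The compact set $P\coloneqq P_{N_0}(K)$ has positive measure by Lemma~\ref{l:interior}. By \eqref{eq:leibniz}, Lemma~\ref{l:transl} applies to $w_r$ and $K$ with
\[
\lambda\coloneqq\varphi_r|D\ye|+\mathbf 1_{E\cap B(p,r)}\,\mu,
\]
and $\lambda(\G)\le3v(r)$ by \eqref{eq:tent}. Choose $\rho>0$ such that $\mu(\delta_\rho P)=\rho^Q\mu(P)=2v(r)$. For each $x$, the set $\{g:w_r(xg)\ne0\}$ has measure $v(r)$, so $w_r(xg)=0$ for at least half of the $g\in\delta_\rho P$. Letting $R\to\infty$ in \eqref{eq:transl} and averaging over $g\in\delta_\rho P$, we obtain
\[
\frac12\int w_r\,d\mu\le3N_0\,\rho\,v(r).
\]
Thus the positive, locally Lipschitz function $M(r)\coloneqq\int w_r\,d\mu=\int_0^rv(t)\,dt$ satisfies $M\le A\,(M')^{(Q+1)/Q}$ almost everywhere in $(0,r_0)$, with $A\coloneqq6N_0(2/\mu(P))^{1/Q}$. Equivalently, $(M^{1/(Q+1)})'\ge a$ almost everywhere, where $a>0$ depends only on $A$ and $Q$. Hence
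\[
r\,v(r)\ge M(r)\ge(ar)^{Q+1},
\]
which is the second estimate. The third is the second one for $\G\setminus E$, a set with the same reduced boundary.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

In this section we group the points of $\mathcal FE$ according to the vectors that are allowed in \eqref{eq:key}, and we find one cone for each group. For $K\subseteq\g_1$, set
\[
\mathcal F_KE\coloneqq\{p\in\mathcal FE:|X-\nu_E(p)|\le1\text{ for all }X\in K\}.
\]

\begin{prop}\label{p:cone}
Let $K\subseteq\g_1$ be compact, let $N\ge1$, and let $\xi\neq0$ be an interior point of $P_N(K)$. Then there is an open cone $C\ni\xi$ such that, for every set $E$ of locally finite perimeter, $\mathcal F_KE$ is a countable union of sets with the $C$-cone property.
\end{prop}

\begin{proof}
Put $P\coloneqq P_N(K)$. Choose $\varepsilon\in(0,1)$ such that $B_\varepsilon\,\xi\,B_{2\varepsilon}\subseteq P$ and $d(0,\xi)\ge2\varepsilon$, and define
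\[
V\coloneqq\xi B_\varepsilon,\qquad C\coloneqq\bigcup_{r>0}\delta_rV.
\]

Let $p\in\mathcal F_KE$, $r>0$ and $q\in p\,\delta_rV$. If $x\in B(p,\varepsilon r)$ and $y\in B(q,\varepsilon r)$, then
\[
x^{-1}y=(x^{-1}p)(p^{-1}q)(q^{-1}y)\in\delta_r(B_\varepsilon VB_\varepsilon)\subseteq\delta_rP.
\]
By \eqref{eq:key}, Lemma~\ref{l:transl} applies to $K$ with $w=\ye$ and $\lambda=e_p$. The substitution $y=xg$ and Fubini's theorem therefore give
\begin{align*}
\mu(B(p,\varepsilon r)\cap E)\;\mu(B(q,\varepsilon r)\setminus E)
&\le\int_{\delta_rP}\int_{B(p,r)}\big(\ye(x)-\ye(xg)\big)^+\,d\mu(x)\,d\mu(g)\\
&\le N\mu(P)\,r^{Q+1}\,e_p\big(B(p,(2N+1)r)\big).
\end{align*}
The right-hand side does not depend on $q$, and it is $o(r^{2Q})$ as $r\to0$ by \eqref{eq:excess} and the first estimate of Lemma~\ref{l:density}. By the other two estimates of that lemma, there is an integer $k\ge1$, depending on $p$, such that for all $r\in(0,1/k)$
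\begin{align}
\mu(B(q,\varepsilon r)\setminus E)&<c(\varepsilon r)^Q\qquad\text{for all }q\in p\,\delta_rV,\label{eq:thin}\\
\mu(B(p,\varepsilon r)\setminus E)&\ge c(\varepsilon r)^Q.\label{eq:thick}
\end{align}

Let $F_k$ be the set of points $p\in\mathcal F_KE$ for which \eqref{eq:thin} and \eqref{eq:thick} hold for all $r\in(0,1/k)$, so that $\mathcal F_KE=\bigcup_kF_k$. Suppose that $p,q\in F_k$ and $q\in pC$, say $q\in p\,\delta_rV$. Then $r\ge1/k$, since otherwise \eqref{eq:thin} for $p$ would contradict \eqref{eq:thick} for $q$. Consequently
\[
d(p,q)\ge r\,(d(0,\xi)-\varepsilon)\ge\varepsilon/k.
\]
So every subset of $F_k$ of diameter less than $\varepsilon/k$ has the $C$-cone property. As $\G$ is separable, $F_k$ is a countable union of such subsets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Cover the unit sphere of $\g_1$ by finitely many closed balls $K_1,\dots,K_L\subseteq\g_1$ of diameter $1$. If $p\in\mathcal FE$ and $\nu_E(p)\in K_i$, then $p\in\mathcal F_{K_i}E$. Hence
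\begin{equation}\label{eq:cover}
\mathcal FE=\mathcal F_{K_1}E\cup\dots\cup\mathcal F_{K_L}E.
\end{equation}
By Lemma~\ref{l:interior}, each $P_{N_0}(K_i)$ has an interior point $\xi_i\ne0$. Proposition~\ref{p:cone} now gives the required decomposition, with $L$ cones that do not depend on $E$.
\end{proof}

\section{Intrinsic Lipschitz graphs}\label{sec:lip}

In this section we apply Proposition~\ref{p:cone} with a horizontal point $\xi$. As in \cite{DLMV}, the passage to entire graphs is made through the extension theorem \cite[Proposition 3.4]{V12} (see also \cite{FS16}): for $\mathbb L$ as in Definition~\ref{def:graph}, a set that has the $C(\mathbb L,\beta)$-cone property for some $\beta>0$ is contained in an entire intrinsic Lipschitz graph.

\begin{rmk}\label{r:graph}
Let $C$ be an open cone that contains $\xi=\exp(X)$, where $X\in\g_1\setminus\{0\}$. Then every set $\Gamma$ with the $C$-cone property lies in an intrinsic Lipschitz graph. Indeed, $q\in pC^{-1}$ is equivalent to $p\in qC$, so $\Gamma$ has the cone property with respect to $C\cup C^{-1}$. For small $\beta$, this open cone contains the two balls $B(\xi^{\pm1},\beta\,d(0,\xi))$, and hence it contains $C(\exp(\R X),\beta)$.
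\end{rmk}

\begin{proof}[Proof of Theorem~\ref{th:lip}]
We first show that $\Phi_s$ is a submersion at $(X,\dots,X)$ whenever $X$ satisfies \eqref{eq:nonabn}. Identify the tangent spaces of $\G$ with $\g$ by left translations. The differential of $\exp$ at $X$ is then the invertible map $T\coloneqq\sum_{k\ge0}(-\ad_X)^k/(k+1)!$, and the differential of $\Phi_s$ at $(X,\dots,X)$ is
\[
(Y_1,\dots,Y_s)\longmapsto T\sum_{j=1}^se^{-(s-j)\ad_X}Y_j.
\]
Since $\ad_X^s=0$ and the Vandermonde matrix with nodes $0,\dots,s-1$ is invertible, every power $\ad_X^k$, $k\ge0$, is a linear combination of the maps $e^{-j\ad_X}$, $j=0,\dots,s-1$. By \eqref{eq:nonabn}, the differential is onto.

Condition \eqref{eq:nonabn} says that a matrix depending polynomially on $X$ has rank $\dim\g$. As it holds for one vector, it holds on a dense subset of $\g_1$. So each ball $K_i$ in \eqref{eq:cover} has an interior point $X_i\ne0$ that satisfies it, and $\xi_i\coloneqq\exp(sX_i)$ is an interior point of $P_s(K_i)$. The first assertion follows from Proposition~\ref{p:cone} and Remark~\ref{r:graph}.

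Finally, let $\G$ be filiform, so that $\g_2,\dots,\g_s$ are one-dimensional. Choose $X\in\g_1$ outside the proper subspaces $\{Y\in\g_1:[Y,\g_i]=0\}$, $i=1,\dots,s-1$. Then $[X,\g_i]=\g_{i+1}$ for all these $i$, which gives \eqref{eq:nonabn}.
\end{proof}

\begin{rmk}
Nothing is lost by using balls of vectors in place of half-spaces. Let $\nu$ be a unit vector, let $S_\nu$ be the semigroup generated by $\{\exp X:X\in\g_1,\ \langle X,\nu\rangle\ge0\}$, and let $U\coloneqq\{X\in\g_1:|X-\nu|<1\}$. We claim that every $\xi\in\Int S_\nu$ is an interior point of $P_N(K)$ for some $N$ and some compact $K\subseteq U$.

Every $X$ with $\langle X,\nu\rangle>0$ is a positive integer multiple of a vector of $U$, so $\bigcup_kP_k(U)$ is dense in $S_\nu$. Fix a closed ball $K_0\subseteq U$ and put $O\coloneqq\Int P_{N_0}(K_0)$. For small $t\in(0,1)$, the non-empty open set $\xi(\delta_tO)^{-1}$ lies in $S_\nu$, and so it contains a point $g=\exp(Y_1)\cdots\exp(Y_k)$ with all $Y_j\in U$. Then $\xi\in g\,\delta_tO\subseteq P_{k+N_0}(K)$, where $K\coloneqq\{Y_1,\dots,Y_k\}\cup tK_0\subseteq U$. This proves the claim.

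For such a $K$, the set $\mathcal F_KE$ contains all points of $\mathcal FE$ whose normal is close enough to $\nu$. By compactness of the sphere, we also recover \cite[Corollary 5.3]{DLMV}: the conclusion of Theorem~\ref{th:lip} holds as soon as each $\Int S_\nu$ contains a point of $\exp(\g_1\setminus\{0\})$.
\end{rmk}

\end{document}
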